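\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\Y}{\mathcal Y}
\newcommand{\D}{\mathcal D}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\title[Current presentation of split twisted Yangians]{A short proof of the current presentation of\\ split twisted Yangians of types B, C, D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

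\begin{abstract}
Regelskis proved that the Gauss decomposition identifies the $R$-matrix twisted Yangians of split types BI, CI, DI with algebras given by Drinfeld type current relations, including Serre relations in closed form. We give a short proof of the full theorem. The first two coefficients of the reflection equation show that the generating matrix intertwines a lower and an upper triangular matrix, and this yields all the quadratic relations. The closed Serre relations then follow from the finite ones by two polynomial identities. No rank reduction, low rank isomorphism or result in type AI is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The twisted Yangian}
Let $\g\subset\mathfrak{gl}_N$ be $\mathfrak o_{2n+1}$ (type B, $n\ge1$), $\mathfrak{sp}_{2n}$ (type C, $n\ge1$) or $\mathfrak o_{2n}$ (type D, $n\ge2$). Put $\bar k=N+1-k$. Let $\theta_k=-1$ if $k\le n$ in type C, and $\theta_k=1$ otherwise. Then $\g$ is spanned by the matrices $F_{kl}=E_{kl}-\theta_k\theta_lE_{\bar l\bar k}$. Put $\kappa=N/2-\theta_1$, $J=\sum_k\theta_kE_{k\bar k}$ and
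\[
R(u)=1-\frac Pu+\frac Q{u-\kappa},\qquad P=\sum_{k,l}E_{kl}\otimes E_{lk},\qquad Q=\sum_{k,l}\theta_k\theta_l\,E_{kl}\otimes E_{\bar k\bar l}.
\]
We write $t$ for the ordinary transpose and $R'$ for the transpose of $R$ in one tensor factor. Let $G=\diag(\theta_{\bar1},\dots,\theta_{\bar N})$. Put $G(u)=(4u-J)/(4u-1)$ in type B and $G(u)=G$ otherwise.

The special twisted Yangian $\Y=SY^{\mathsf{tw}}(\g)$ of \cite{GR}, in the transposed form of \cite{R1}, is generated by the coefficients of a matrix $S(u)=G+\sum_{r\ge1}(s^{(r)}_{kl})u^{-r}$. The relations are the reflection equation
\begin{equation}\label{RE}
R(u-v)S_1(u)R'(\kappa-u-v)S_2(v)=S_2(v)R'(\kappa-u-v)S_1(u)R(u-v),
\end{equation}
the unitarity relation $S(u)JS(-u)J=1$, and the symmetry relation
\[
S^t(u)=S(\kappa-u)+\frac{S(u)-S(\kappa-u)}{2u-\kappa}+\frac{\tr(G(u)J)S(\kappa-u)-\tr(S(u)J)J}{2u-2\kappa}.
\]

In type C we replace $S(u)$, once and for all, by $C^{-1}S(u)C^{-1}$, where $C=\diag(1_n,\sqrt{-1}\,1_n)$. This preserves \eqref{RE}, because $C\otimes C$ commutes with $R(u)$ and hence $C_1R'(u)C_2=C_2R'(u)C_1$. So from now on $S(u)=1+O(u^{-1})$ in all types.

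The unitarity and symmetry relations enter our proof only through the Poincar\'e--Birkhoff--Witt theorem of Guay and Regelskis. This is the one fact about $\Y$ that we quote. Let
\[
\mathfrak L=\{Z(\zeta)\in\g[\zeta]:Z(-\zeta)^t=-Z(\zeta)\},
\]
and let $\Gamma=(1-J)/4$ in type B and $\Gamma=0$ otherwise.

\medskip
\noindent\textbf{PBW theorem} (\cite[\S\S3--4]{GR}). \emph{Filter $\Y$ by $\deg s_{kl}^{(r+1)}=r$. There is an isomorphism $\gr\Y\cong\mathrm U(\mathfrak L)$ under which the symbol of $s^{(r+1)}_{kl}$ is $(F_{kl}-(-1)^rF_{lk})\zeta^r+\delta_{r0}\Gamma_{kl}$.}
\medskip

\noindent The generating matrix of \cite{GR} is conjugate to the original $S(u)J$; this change of conventions is recorded in \cite[\S\S2.4--2.6]{R1}. In type C we have also applied the automorphism $\operatorname{Ad}C$ of $\g$.

\subsection{The theorem}
Let $\h\subset\g$ consist of the diagonal matrices, and put $\epsilon_k(H)=H_{kk}$. For $1\le i\le n$ set
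\[
(k_i,l_i)=(i,i+1),\qquad \xi_i=1,\qquad \nu_i=\tfrac12(\kappa-i),\qquad \chi_i(u)=1,
\]
with the following exceptions at $i=n$:
\[
\text{B: }\ \chi_n(u)=\frac{4u-1}{4u-2};\qquad \text{C: }\ \xi_n=\sqrt2,\ \nu_n=0;\qquad \text{D: }\ (k_n,l_n)=(n-1,n+1),\ \nu_n=0.
\]
The simple roots are $\alpha_i=\epsilon_{k_i}-\epsilon_{l_i}$. Put
\[
X_i=\xi_i^{-1}F_{k_il_i},\qquad H_i=[X_i,X_i^t]=F_{k_ik_i}-F_{l_il_i},\qquad c_{ij}=\alpha_j(H_i),\qquad \eta_i=c_{ii}/2.
\]
The matrix $(c_{ij})$ is symmetric and invertible, and $a_{ij}=c_{ij}/\eta_i$ is the Cartan matrix. We have $\eta_i=\xi_i^2$, except that $\eta_n=\frac12$ in type B.

Write $S(u)=L(u)D(u)U(u)$, with $L=(f_{lk})$ lower unitriangular, $D=\diag(d_k)$, and $U=(e_{kl})$ upper unitriangular. The Drinfeld series of \cite{R1} are
\begin{equation}\label{Dr}
b_i(u)=\xi_i^{-1}f_{l_ik_i}(u+\nu_i),\qquad h_i(u)=\chi_i(u)\,d_{k_i}(u+\nu_i)^{-1}d_{l_i}(u+\nu_i).
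\end{equation}
Below, $\{f(u)\}^u=f(u)+f(-u)$, and $\Sym$ is the sum over all permutations of the indicated variables. Identities with scalar denominators such as $u-v$ are understood after clearing them.

\begin{theorem}[{\cite[Thm.~5.14, Cor.~5.16]{R1}}]\label{main}
The series \eqref{Dr} have the form
\[
b_i(u)=\sum_{r\ge0}b_{i,r}u^{-r-1},\qquad h_i(u)=1+\sum_{r\ge0}h_{i,2r+1}u^{-2r-2}.
\]
Their coefficients generate $\Y$, and the following are defining relations, where $c=c_{ij}$:
\begin{gather}
[h_i(u),h_j(v)]=0,\tag{C1}\\
h_i(u)b_j(v)=\bigg(\frac{(u-v+\frac c2)(u+v-\frac c2)}{(u-v-\frac c2)(u+v+\frac c2)}\,b_j(v)-\bigg\{\frac{c\,(u-\frac c2)}{u(u-v-\frac c2)}\,b_j(u-\tfrac c2)\bigg\}^{u}\bigg)h_i(u),\tag{C2}\\
b_i(u)b_j(v)=\frac{u-v+\frac c2}{u-v-\frac c2}\,b_j(v)b_i(u)+\frac{[b_{i,0},b_j(v)]-[b_i(u),b_{j,0}]}{u-v-\frac c2}\qquad(a_{ij}<0),\tag{C3}\\
[b_i(u),b_i(v)]=\eta_i\frac{(b_i(v)-b_i(u))^2}{v-u}+\frac{h_i(v)-h_i(u)}{v+u},\tag{C4}\\
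[b_i(v),b_j(u)]=0\qquad(a_{ij}=0),\tag{S0}\\
\Sym_{w,v}[b_i(w),[b_i(v),b_j(u)]]=\Sym_{w,v}\frac{\mathsf x_{ij}(v,u)}{v+w}\qquad(a_{ij}=-1),\tag{S1}\\
\begin{aligned}
&\Sym_{q,w,v}[b_i(q),[b_i(w),[b_i(v),b_j(u)]]]\\
&\qquad=\Sym_{q,w,v}\frac{D_v^+b_i(w)\,\mathsf x_{ij}(v,u)-\mathsf x_{ij}(v,u)\,D_v^-b_i(w)}{v+q}\qquad(a_{ij}=-2).
\end{aligned}\tag{S2}
\end{gather}
Here $D_v^\pm b_i(w)=3b_i(w)+h_i(v)^{\pm1}b_i(w)h_i(v)^{\mp1}$ and
\[
\mathsf x_{ij}(v,u)=\eta_i\bigg(\frac{2v\,b_j(u)}{(u-v+\frac c2)(u+v+\frac c2)}-\frac1v\bigg\{\frac{v\,b_j(v-\frac c2)}{u-v+\frac c2}\bigg\}^{v}\bigg)h_i(v).
\]
The same generators identify $\Y$ with the twisted Yangian in the Drinfeld presentation of Lu, Wang and Zhang \cite{LWZ2}, in the form of \cite[Def.~2.7]{Lu1}.
\end{theorem}

\subsection{Earlier work}
Lu, Wang and Zhang proved the type AI analogue by Gauss decomposition \cite{LWZ1}. They then defined Drinfeld presentations for all split types and conjectured the isomorphism with the $R$-matrix algebras \cite{LWZ2}. Theorem~\ref{main} is due to Regelskis \cite{R1}, and his is the only proof of the full statement that we know. Besides the PBW theorem above, it uses:
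\begin{itemize}
\item rank-reducing embeddings, obtained from a fused reflection equation;
\item the low rank isomorphisms for $\mathfrak{sp}_2$, $\mathfrak o_3$, $\mathfrak o_4$, and the type AI results of \cite{LWZ1};
\item long computations in rank two, of which those for (S2) rest on two appendices of auxiliary identities and are only sketched;
\item the PBW theorem of \cite{LWZ2}, proved by degenerating affine $\imath$quantum groups.
\end{itemize}
The sequel \cite{R2}, on a quasi-split pair, also proceeds by rank reduction.

There is another route to an abstract isomorphism. Lu embedded the Drinfeld algebra in the Yangian as a coideal subalgebra, using a minimalistic presentation \cite{Lu1} later sharpened in \cite{HL}, and then classified such subalgebras \cite{Lu2}. This route does not by itself give the formulas \eqref{Dr} or the relations (S1) and (S2).

\subsection{What is new}
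Our contribution is the proof. It uses none of the four ingredients listed above, and no result of \cite{Lu1,Lu2,HL}. There are two new steps.
\begin{enumerate}
\item The Gauss factors $L$ and $U$ diagonalize triangular matrices read off from the coefficients of $u^{-1}$ and $u^{-2}$ in \eqref{RE} (Lemma~\ref{key}). This gives the quadratic relations directly, in every rank.
\item The closed Serre relations follow from the quadratic and finite Serre relations by the two polynomial identities \eqref{Theta} (Proposition~\ref{equiv}).
\end{enumerate}
Section~\ref{sec:bij} finishes the proof with a dimension count.

Several ideas are borrowed. Degree one Cartan elements were used as shift operators by Levendorskii \cite{Lev}, and for twisted Yangians in \cite{LWZ2,Lu1}. Gautam, Toledano Laredo and Wendlandt \cite{GTW} determine a triangular factor of the universal $R$-matrix from an intertwining equation with such elements; Lemma~\ref{key} is in that spirit. Pairing words with polynomials is standard for shuffle algebras, see for example \cite{NSS}. The dimension count follows the plan of \cite[\S2]{LWZ2}, and Lemma~\ref{nil} adapts the usual proof of Serre's theorem.

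\section{The relations in polynomial form}\label{sec:poly}

We attach a variable to each letter of a word in the $b_i$, and evaluate the word on polynomials by linearity:
\[
b_{i_1}^{x_1}\cdots b_{i_m}^{x_m}\ev{x_1^{r_1}\cdots x_m^{r_m}}=b_{i_1,r_1}\cdots b_{i_m,r_m}.
\]
Rational functions inside $\ev{\ }$ are expanded in negative powers of $u,v,w,q,z$ and evaluated coefficientwise. For example, $b_i(u)=b_i^x\ev{1/(u-x)}$. Substitutions such as $x_1=z$ are made after this expansion. We write $\Res$ for the coefficient of $z^{-1}$, and put
\[
\phi_{ij}(u,x)=\frac{u^2-(x-c_{ij}/2)^2}{u^2-(x+c_{ij}/2)^2}.
\]
Let $\D$ be the algebra with generators $b_{i,r}$, $h_{i,2r+1}$ and the following relations. Here $f$ is any polynomial, required to be symmetric in (D4).
\begin{gather}
[h_i(u),h_j(v)]=0,\tag{D1}\\
h_i(u)\,b_j^x\ev f=b_j^x\ev{\phi_{ij}(u,x)f}\,h_i(u),\tag{D2}\\
b_i^xb_j^y\ev{(x-y-c_{ij}/2)f}=b_j^yb_i^x\ev{(x-y+c_{ij}/2)f}\qquad(i\ne j),\tag{D3}\\
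b_i^{x_1}b_i^{x_2}\ev{(x_1-x_2-\eta_i)f}=-\Res zf(z,-z)h_i(z),\tag{D4}\\
(\ad b_{i,0})^{1-a_{ij}}b_{j,0}=
\begin{cases}0&(a_{ij}=0),\\-\eta_ib_{j,0}&(a_{ij}=-1),\\-4\eta_i[b_{i,0},b_{j,0}]&(a_{ij}=-2).\end{cases}\tag{D5}
\end{gather}
This is the Drinfeld presentation of \cite[Def.~2.7]{Lu1}. Indeed, write $c=c_{ij}$ and $\{a,b\}=ab+ba$, and set $h_{i,2r}=0$. Taking $f=(u^2-(x+c/2)^2)x^s$, $f=x^ry^s$ and $f=x_1^rx_2^s+x_1^sx_2^r$ respectively shows that (D2)--(D4) are equivalent to the relations used there:
\begin{align*}
u^2[h_i(u),b_{j,s}]-[h_i(u),b_{j,s+2}]&=c\,\{h_i(u),b_{j,s+1}\}+\tfrac{c^2}4[h_i(u),b_{j,s}],\\
[b_{i,r+1},b_{j,s}]-[b_{i,r},b_{j,s+1}]&=\tfrac c2\{b_{i,r},b_{j,s}\}-2\delta_{ij}(-1)^sh_{i,r+s+1}.
\end{align*}

The coefficient of $u^{-2}$ in (D2) gives $[h_{i,1},b_{j,r}]=2c_{ij}b_{j,r+1}$. So suitable linear combinations of the $\ad h_{j,1}$ are derivations $\partial_1,\dots,\partial_n$ of $\D$ with
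\begin{equation}\label{shift}
\partial_ib_{j,r}=\delta_{ij}b_{j,r+1},\qquad\partial_ih_j(u)=0.
\end{equation}

\begin{proposition}\label{equiv}
The relations \textup{(C1)--(C4), (S0)--(S2)} are equivalent to \textup{(D1)--(D5)}.
\end{proposition}

\begin{proof}
\emph{Step 1: the quadratic relations.}
Relation (C2) is (D2) for $f=1/(v-x)$, after partial fractions in $x$. For $a_{ij}<0$, relation (C3) is (D3) for $f=1/((u-x)(v-y))$, because $(x-y)f=(u-v)f+\frac1{u-x}-\frac1{v-y}$. Relation (C4) is (D4) for
\[
f=\frac{v-u}{(u-x_1)(u-x_2)(v-x_1)(v-x_2)}=\frac1{x_1-x_2}\Big(\frac1{(u-x_1)(v-x_2)}-\frac1{(v-x_1)(u-x_2)}\Big);
\]
here one uses $\Res zh_i(z)/(u^2-z^2)=h_i(u)-1$. In each case the coefficients of $f$ span all admissible polynomials. If $a_{ij}=0$, then (S0) implies (D3) and (D5). Conversely, (S0) follows by applying $\partial_i^r\partial_j^s$ to (D5).

\smallskip
\emph{Step 2: rewriting \textup{(S1)} and \textup{(S2)}.}
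Assume (D1)--(D4), and let $m=1-a_{ij}\in\{2,3\}$. Abbreviate
\[
\eta=\eta_i,\quad \gamma=-\frac{c_{ij}}2=\frac{(m-1)\eta}2,\quad \phi=\phi_{ii}(z,x),\quad\phi'=\phi_{ij}(z,y),\quad\rho=\frac{\eta z}{(y-\gamma)^2-z^2}.
\]
Let $\mathcal P$ be the ring of polynomials in $x_1,\dots,x_m,y$ that are symmetric in the $x_k$. For $f\in\mathcal P$ put $f^\circ=f(z,-z,y)$ if $m=2$, and $f^\circ=f(z,-z,x,y)$ if $m=3$. Define
\begin{align*}
\mathsf A(f)&=\sum_{k=0}^m(-1)^{m-k}\binom mk\,b_i^{x_1}\cdots b_i^{x_k}\,b_j^y\,b_i^{x_{k+1}}\cdots b_i^{x_m}\ev f,\\
\mathsf B(f)&=\begin{cases}\Res\, b_j^y\ev{\rho f^\circ}\,h_i(z)&(m=2),\\[2pt]
\Res\big(b_i^xb_j^y\ev{(3+\phi)\rho f^\circ}-b_j^yb_i^x\ev{(1+3\phi)\rho f^\circ}\big)h_i(z)&(m=3).\end{cases}
\end{align*}
Let $(v_1,\dots,v_m)$ be $(v,w)$ or $(v,q,w)$, and let $K=(u-y)^{-1}\Sym_{v_1,\dots,v_m}\prod_k(v_k-x_k)^{-1}$. The left side of (S1), respectively (S2), is $\mathsf A(K)$.

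For the right side, partial fractions in $y$ give $\mathsf x_{ij}(z,u)=2\,b_j^y\ev{\rho/(u-y)}\,h_i(z)$. So the numerator $M(v)$ on the right side is odd in $v$ and contains only negative powers of $v$. Hence
\[
\frac{M(v_1)+M(v_2)}{v_1+v_2}=\Res\frac{M(z)}{(v_1-z)(v_2+z)},
\]
where the denominator on the right is expanded in nonnegative powers of $z$. After moving $h_i(z)$ to the right by (D2), we see that the right side of the Serre relation is $\mathsf B(K)$.

The coefficients of $K$ span $\mathcal P$, so the Serre relation says that $\mathsf A=\mathsf B$ on $\mathcal P$. Since $\rho=-\eta z^{-1}+\cdots$ and $\phi=1+O(z^{-2})$, relation (D5) says that $\mathsf A(1)=\mathsf B(1)$. It remains to deduce the former from the latter.

\smallskip
\emph{Step 3: $\mathsf A(1)=\mathsf B(1)$ implies $\mathsf A=\mathsf B$.}
Put $\sigma=x_1+\dots+x_m$. Applying $\partial_i$ or $\partial_j$ to $\mathsf A(f)$ or $\mathsf B(f)$ multiplies $f$ by $\sigma$ or $y$, respectively. So $\mathsf A=\mathsf B$ on $\C[\sigma,y]$.

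Put $\Pi_\pm=\prod_k(x_k-y\pm\gamma)$. Expanding $\Pi_\pm$ in the elementary symmetric functions of the $x_k-y$ shows that $\sigma,y,\Pi_+,\Pi_-$ generate $\mathcal P$, since $m\le3$. Thus
\[
\mathcal P=\C[\sigma,y]+\Pi_+\mathcal P+\Pi_-\mathcal P.
\]
On multiples of $\Pi_+$, relation (D3) moves $b_j$ to the far left. On multiples of $\Pi_-$, it moves $b_j$ to the far right. This gives
\[
\mathsf A(\Pi_+f)=b_j^yb_i^{x_1}\cdots b_i^{x_m}\ev{\Theta_mf},\qquad
\mathsf A(\Pi_-f)=b_i^{x_1}\cdots b_i^{x_m}b_j^y\ev{\Theta_mf},
\]
where $\Theta_m=\sum_k(-1)^{m-k}\binom mk\prod_{l\le k}(x_l-y-\gamma)\prod_{l>k}(x_l-y+\gamma)$. Multiplying out,
\begin{equation}\label{Theta}
\begin{aligned}
\Theta_2&=-\eta\,(x_1-x_2-\eta),\\
\Theta_3&=2\eta\,\big((x_1-x_2-\eta)(x_3-y+2\eta)-(x_2-x_3-\eta)(x_1-y-2\eta)\big).
\end{aligned}
\end{equation}
So (D4) applies to each term, and we then move $h_i(z)$ to the right by (D2).

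For $m=2$ the result is
\[
\mathsf A(\Pi_+f)=\Res\,b_j^y\ev{\eta zf^\circ}h_i(z),\qquad\mathsf A(\Pi_-f)=\Res\,b_j^y\ev{\eta z\phi'f^\circ}h_i(z).
\]
These equal $\mathsf B(\Pi_\pm f)$, because $\rho\,\Pi_+^\circ=\eta z$ and $\rho\,\Pi_-^\circ=\eta z\phi'$.

For $m=3$ the result is
\[
\mathsf A(\Pi_+f)=\Res\,b_j^yb_i^x\ev{\eta z\Psi f^\circ}h_i(z),\qquad\mathsf A(\Pi_-f)=\Res\,b_i^xb_j^y\ev{\eta z\phi'\Psi f^\circ}h_i(z),
\]
where
\[
\Psi=2(x-y-2\eta)-2(x-y+2\eta)\phi=(3+\phi)(x-y-\eta)-(1+3\phi)(x-y+\eta).
\]
Now $\rho\,\Pi_+^\circ=\eta z(x-y+\eta)$ and $\rho\,\Pi_-^\circ=\eta z(x-y-\eta)\phi'$. Applying (D3) to the first term of $\mathsf B(\Pi_+f)$, and to the second term of $\mathsf B(\Pi_-f)$, gives the same two expressions.
\end{proof}

\section{The Gaussian series satisfy the relations}\label{sec:gauss}

We now work in $\Y$, with $b_i(u)$ and $h_i(u)$ given by \eqref{Dr}. We prove that $h_i(u)$ is even and that (D1)--(D5) hold. An omitted argument of a Gaussian series is always $v$.

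Let $\mathfrak k=\{Z\in\g:Z^t=-Z\}$. In degree zero, the PBW theorem gives a Lie algebra homomorphism $\iota:\mathfrak k\to\Y$ with
\begin{equation}\label{iota}
s^{(1)}_{kl}=p_{kl}+\Gamma_{kl},\qquad p_{kl}=\iota(F_{kl}-F_{lk}).
\end{equation}
In particular $b_{i,0}=\iota(X_i^t-X_i)$, and (D5) is an identity in $\g$. To check it, note that $X_i^t-X_i$ is conjugate to $\sqrt{-\eta_i}$ times the coroot in the $\mathfrak{sl}_2$ spanned by $X_i,H_i,X_i^t$. Each of $X_j$ and $X_j^t$ generates an irreducible module of dimension $1-a_{ij}$ over this $\mathfrak{sl}_2$. On it, $\ad(X_i^t-X_i)$ has spectrum $\{0\}$, $\{\pm\sqrt{-\eta_i}\}$ or $\{0,\pm2\sqrt{-\eta_i}\}$, respectively. This proves (D5).

\subsection{Two coefficients of the reflection equation}
For $1\le a\le n$ define an element of $\Y$ and a diagonal matrix by
\[
t_a=s^{(2)}_{aa}+\sum_{k<a}p_{ka}^2,\qquad\Delta_a=-2vF_{aa}+(\kappa-a)F_{aa}^2-\sum_{k<a}F_{kk}^2.
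\]
For $H\in\h$ put $\partial_H=-\frac12\sum_a\epsilon_a(H)\ad t_a$ and $\Lambda_H=\frac12\sum_a\epsilon_a(H)\Delta_a$. Thus $\partial_H$ is a derivation of $\Y$, and $\Lambda_H+vH$ does not depend on $v$. Let $L^{(1)}$ and $U^{(1)}$ be the coefficients of $v^{-1}$ in $L$ and $U$. They are the strictly lower and upper triangular parts of $(s^{(1)}_{kl})$.

\begin{lemma}\label{key}
For $Z\in\mathfrak k$, the matrix $\iota(Z)\cdot1+Z$ commutes with $S(v)$. For $H\in\h$,
\begin{equation}\label{flow}
\partial_HD=0,\qquad\partial_HL=[\Lambda_H,L]+[H,L^{(1)}]\,L,\qquad\partial_HU=[\Lambda_H,U]+U\,[H,U^{(1)}].
\end{equation}
\end{lemma}

\begin{proof}
Regard \eqref{RE} as an identity of block matrices indexed by the first tensor factor. The $(k,l)$ blocks of $R(u-v)$ and $R'(\kappa-u-v)$ are, respectively,
\begin{gather*}
\delta_{kl}-F_{lk}u^{-1}+(\kappa\theta_k\theta_lE_{\bar k\bar l}-vF_{lk})u^{-2}+\cdots,\\
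\delta_{kl}+F_{kl}u^{-1}+(\kappa E_{kl}-vF_{kl})u^{-2}+\cdots.
\end{gather*}
The coefficient of $u^{-1}$ in the $(k,l)$ block says that $p_{kl}+F_{kl}-F_{lk}$ commutes with $S(v)$. This is the first claim.

Put $M=s^{(2)}_{aa}-2vF_{aa}+\kappa F_{aa}^2$. The coefficient of $u^{-2}$ in the $(a,a)$ block is
\[
\Big(M-\sum_{k=1}^N(2p_{ka}F_{ka}+F_{ka}^2)\Big)S(v)=S(v)\Big(M+\sum_{k=1}^N(2p_{ka}F_{ak}-F_{ak}^2)\Big).
\]
For $k<a$ we have $F_{ka}^2=F_{ak}^2=0$, and the matrix
\[
(p_{ka}+F_{ka}-F_{ak})^2=p_{ka}^2+2p_{ka}(F_{ka}-F_{ak})-F_{kk}^2-F_{aa}^2
\]
commutes with $S(v)$. Add these matrices, for all $k<a$, to both brackets. This cancels the terms above the diagonal on the left, and those below the diagonal on the right. We obtain
\[
AS=SB,\qquad A=t_a+\Delta_a+A^-,\qquad B=t_a+\Delta_a+B^+,
\]
where $A^-$ is strictly lower triangular, $B^+$ is strictly upper triangular, and neither depends on $v$.

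Hence $(L^{-1}AL)D=D(UBU^{-1})$. The left side is lower triangular and the right side is upper triangular, so both are diagonal. Therefore
\[
L^{-1}AL=t_a+\Delta_a=UBU^{-1},\qquad[t_a,D]=0.
\]
The first two equalities say that $[t_a+\Delta_a,L]=-A^-L$ and $[t_a+\Delta_a,U]=UB^+$. Their coefficients of $v^0$ give $A^-=2[F_{aa},L^{(1)}]$ and $B^+=-2[F_{aa},U^{(1)}]$. This proves \eqref{flow} for $H=F_{aa}$, and hence for all $H$.
\end{proof}

In type D we have $s^{(1)}_{n+1,n}=s^{(1)}_{n,n+1}=0$, since $F_{n,n+1}=F_{n+1,n}=0$. So for $H=F_{nn}$, equation \eqref{flow} gives $\partial_Hf_{n+1,n}=2vf_{n+1,n}$ and $\partial_He_{n,n+1}=-2ve_{n,n+1}$. Comparing leading terms in $v$, we get
\begin{equation}\label{fork}
f_{n+1,n}=e_{n,n+1}=0\qquad\text{in type D}.
\end{equation}

\subsection{The entries of simple weight}
Draw an arrow $k\to l$ of colour $i$ when $\epsilon_k-\epsilon_l=\alpha_i$, and give it labels $(\xi,\nu)$ as follows. The \emph{principal} arrow $k_i\to l_i$ has labels $(\xi_i,\nu_i)$. The only other arrow of colour $i$ is its \emph{mirror} $\bar l_i\to\bar k_i$, with labels $(-1,-\nu_i)$. For $i=n$ in type C there is only the principal arrow. For every arrow of colour $i$,
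\[
(X_i)_{kl}=\xi,\qquad F_{kl}=\xi X_i,\qquad s^{(1)}_{lk}=-s^{(1)}_{kl}=\xi b_{i,0}.
\]

The $k$th diagonal entry of $\Delta_a$ is $\kappa-a-2v$ for $k=a$, is $\kappa-a+2v$ for $k=\bar a$, is $0$ for $a<k<\bar a$, and is $-1$ otherwise. Hence, for every arrow of colour $i$,
\begin{equation}\label{Lambda}
(\Lambda_H)_{ll}-(\Lambda_H)_{kk}=\alpha_i(H)(v-\nu).
\end{equation}
By \eqref{flow}--\eqref{Lambda}, both $f_{lk}(\nu+u)$ and $e_{kl}(\nu-u)$ are solutions $\beta(u)=\sum_{r\ge0}\beta_ru^{-r-1}$ of
\[
\partial_H\beta(u)=\alpha_i(H)\big(u\beta(u)-\xi b_{i,0}\big)\qquad(H\in\h).
\]
This equation says that $\beta_0=\xi b_{i,0}$ and $\partial_H\beta_r=\alpha_i(H)\beta_{r+1}$, so it determines $\beta$. Therefore
\begin{equation}\label{simple}
f_{lk}(\nu+u)=e_{kl}(\nu-u)=\xi\,b_i(u).
\end{equation}
It also shows that \eqref{shift} holds in $\Y$, where now $\partial_i$ denotes $\partial_H$ for the $i$th fundamental coweight $H$.

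Next let $k\to l\to m$ be arrows of colours $i,j$, with second labels $\nu,\nu'$. Assume that either both are principal, or $(k,l,m)=(n,n+1,n+2)$ in type B. The $(m,k)$ entry of \eqref{flow} is
\begin{equation}\label{two}
\partial_Hf_{mk}=\alpha_i(H)\big((v-\nu)f_{mk}-s^{(1)}_{mk}\big)+\alpha_j(H)\big((v-\nu')f_{mk}-s^{(1)}_{mk}-s^{(1)}_{ml}f_{lk}\big).
\end{equation}
(For $j=n$ in type D, the intermediate index $n$ contributes nothing, since $s^{(1)}_{n+1,n}=0$.)

\subsection{Relation (D3)}
By \eqref{shift} it suffices to take $f=1$, and by symmetry we may assume $i<j$. If $c=c_{ij}$ is zero, apply $\partial_i-\partial_j$ to (D5). Otherwise the principal arrows of colours $i,j$ form a path $k\to l\to m$, and
\[
\xi_i=1,\qquad\xi_j^2=-c,\qquad\nu_i-\nu_j=-c/2,\qquad[X_i,X_j]=\xi_jF_{km}.
\]
The last equality and \eqref{iota} give $[b_{i,0},b_{j,0}]=-\xi_js^{(1)}_{mk}$. Take the coefficient of $v^{-1}$ in \eqref{two} with $\partial_H=\partial_i-\partial_j$:
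\[
(\partial_i-\partial_j-c/2)\,s^{(1)}_{mk}=\xi_jb_{j,0}b_{i,0}.
\]
Multiplying by $-\xi_j$ gives $(\partial_i-\partial_j-c/2)[b_{i,0},b_{j,0}]=c\,b_{j,0}b_{i,0}$. This is (D3) for $f=1$.

\subsection{Relation (D2)}
By Lemma~\ref{key}, the matrix $W=b_{j,0}+X_j^t-X_j$ commutes with $S$. Thus
\begin{equation}\label{W}
(L^{-1}WL)\,D=D\,(UWU^{-1}).
\end{equation}
Give the matrix position $(k,l)$ the weight $\epsilon_k-\epsilon_l$, and denote weight components by subscripts. By \eqref{fork}, all weights in $U-1$ are nonempty sums of simple roots, and all weights in $L-1$ are negatives of such sums. So the weight zero part of \eqref{W} is
\[
\big(b_{j,0}-[X_j,L_{-\alpha_j}]\big)D=D\big(b_{j,0}+[U_{\alpha_j},X_j^t]\big).
\]
By \eqref{simple}, its $k$th diagonal entry reads $b_j^x\ev{\lambda_{kj}(v-x)}\,d_k=d_k\,b_j^x\ev{\lambda_{kj}(v+x)}$, where
\[
\lambda_{kj}(z)=1-\sum_{k\to\bullet}\frac{\xi^2}{z-\nu}+\sum_{\bullet\to k}\frac{\xi^2}{z-\nu}.
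\]
The sums run over the arrows of colour $j$ that leave and enter $k$. Since $\partial_jd_k=0$, applying powers of $\partial_j$ lets us insert any polynomial in $x$ into both sides. Inserting $f/\lambda_{kj}(v+x)$, coefficientwise, gives
\begin{equation}\label{conj}
d_k(v)\,b_j^x\ev f\,d_k(v)^{-1}=b_j^x\Big\langle\frac{\lambda_{kj}(v-x)}{\lambda_{kj}(v+x)}\,f\Big\rangle.
\end{equation}

So conjugation by $h_i(u)$ multiplies $f$ by $\mu(u-x)/\mu(u+x)$, where $\mu(z)=\lambda_{l_ij}(z+\nu_i)/\lambda_{k_ij}(z+\nu_i)$. With $c=c_{ij}$, the arrows give the following values.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c}
&c&\lambda_{k_ij}(z+\nu_i)&\lambda_{l_ij}(z+\nu_i)\\\hline
\text{type B},\ i=j=n&1&1-\frac1z&1+\frac1z-\frac1{z-1/2}\\
\text{other cases with }i=j&2\eta_i&1-\frac{\eta_i}z&1+\frac{\eta_i}z\\
i<j\text{ adjacent}&-\xi_j^2&1&1+\frac c{z-c/2}\\
\text{type C},\ (i,j)=(n,n-1)&-2&1+\frac1{z-1}&1-\frac1{z+1}\\
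\text{other cases with }i>j\text{ adjacent}&-1&1+\frac1{z-1/2}&1\\
\text{type D},\ \{i,j\}=\{n-1,n\}&0&1-\frac1z&1-\frac1z\\
\text{all remaining cases}&0&1&1
\end{array}
\]
In every row $\mu(z)=(z+c/2)/(z-c/2)$. Hence $\mu(u-x)/\mu(u+x)=\phi_{ij}(u,x)$, which proves (D2).

\subsection{Evenness and relations (D4), (D1)}
Fix $i$ and drop it from $b_i,h_i,\eta_i,\xi_i,\chi_i,\partial_i$. Put $(k,l)=(k_i,l_i)$ and $v=u+\nu_i$, so that $f_{lk}=\xi b(u)$. We claim that
\begin{equation}\label{htilde}
\tilde h(u):=1+[b_0,b(u)]+\eta\,b(u)^2=\chi(u)\,d_ld_k^{-1}.
\end{equation}
The $(l,k)$ entry of \eqref{W} for $j=i$ is
\[
\xi+[b_0,f_{lk}]-(L^{-1}X_iL)_{lk}=\xi\,d_ld_k^{-1}.
\]
The principal arrow contributes $-\xi f_{lk}^2$ to $(L^{-1}X_iL)_{lk}$. The mirror arrow contributes $-f_{n+2,n}$ if $i=n$ in type B. Otherwise it contributes nothing, by triangularity and \eqref{fork}, and \eqref{htilde} follows since $\eta=\xi^2$.

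For $i=n$ in type B, we obtain instead $\tilde h+g=d_ld_k^{-1}$, where $g=f_{n+2,n}+\frac12b(u)^2$. Here $v=u-\frac14$ and $s^{(1)}_{n+2,n}=-\frac14$, so \eqref{two} gives
\[
(2v-\partial)f_{n+2,n}=-\tfrac12-b_0b(u).
\]
Together with $\partial b(u)=ub(u)-b_0$, this yields $(4v-2\partial)g=-\tilde h$. Hence $(4v-1-2\partial)g=-d_ld_k^{-1}$. The operator $4v-1-2\partial$ is injective on $\Y[[v^{-1}]]$, as one sees from leading terms, and $\partial$ kills $d_ld_k^{-1}$. So $g=-d_ld_k^{-1}/(4v-1)$ and $\tilde h=\frac{4v}{4v-1}d_ld_k^{-1}$. This proves \eqref{htilde}.

For a symmetric polynomial $f$ put $T(f)=b^{x_1}b^{x_2}\ev{(x_1-x_2-\eta)f}$, and let
\[
K(u)=\frac1{(u-x_1)(u-x_2)}=\sum_{r\ge0}K_ru^{-r-2}.
\]
Since $(x_1-x_2)K(u)=\frac1{u-x_1}-\frac1{u-x_2}$, we have $T(K(u))=1-\tilde h(u)$. Also $\partial T(f)=T((x_1+x_2)f)$, while $\partial\tilde h=0$ by \eqref{htilde}. So $T$ kills $(x_1+x_2)^sK_r$ for all $s\ge1$. The $K_r$ generate the symmetric polynomials as a $\C[x_1+x_2]$-module, because $K_{2r}\equiv(-x_1x_2)^r$ modulo $x_1+x_2$. Thus $T$ kills all multiples of $x_1+x_2$, that is, $T(f)$ depends only on $f(z,-z)$.

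At $(x_1,x_2)=(z,-z)$ the series $K(u)$ becomes $1/(u^2-z^2)$. It follows that $\tilde h(u)$ is even and that
\[
T(f)=-\Res zf(z,-z)\tilde h(z).
\]
By \eqref{conj}, conjugation by any $d_m(w)$ sends $T(f)$ to $T(\psi(x_1)\psi(x_2)f)$, where $\psi(x)=\lambda_{mi}(w-x)/\lambda_{mi}(w+x)$. Since $\psi(z)\psi(-z)=1$, it fixes $T(f)$. So the coefficients of $\tilde h(u)$ commute with those of every $d_m(w)$. In particular $h(u)=d_k^{-1}\tilde h(u)d_k=\tilde h(u)$. This proves the evenness of $h(u)$, and relations (D4) and (D1).

\section{End of the proof}\label{sec:bij}

By Section~\ref{sec:gauss}, formulas \eqref{Dr} define a homomorphism $\Xi:\D\to\Y$. By Proposition~\ref{equiv}, it remains to show that $\Xi$ is bijective. Let $\mathfrak n\subset\g$ be the sum of the positive root spaces. We need the following standard fact, and include a proof.

\begin{lemma}\label{nil}
Let $\mathfrak m$ be the Lie algebra with generators $y_{i,r}$, for $1\le i\le n$ and $r\ge0$, and relations
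\[
[y_{i,r+1},y_{j,s}]=[y_{i,r},y_{j,s+1}]\quad(\text{all }i,j),\qquad(\ad y_{i,0})^{1-a_{ij}}y_{j,s}=0\quad(i\ne j).
\]
The homomorphism $\pi:\mathfrak m\to\mathfrak n[\zeta]$, $y_{i,r}\mapsto X_i\zeta^r$, is injective.
\end{lemma}

\begin{proof}
Give $y_{i,r}$ weight $\alpha_i$. The bracket $[y_{i,r},y_{j,s}]$ depends only on $i$, $j$ and $r+s$, so it vanishes for $i=j$. Hence for $i\ne j$ the space of weight $k\alpha_i+\alpha_j$ is spanned by the elements $(\ad y_{i,0})^ky_{j,s}$. Therefore $\pi$ is injective in all weights $k\alpha_i+\alpha_j$ with $k\ge0$, including the case $i=j$.

Let $H\zeta^r\in\h[\zeta]$ act on $\mathfrak m$ by the derivation $y_{j,s}\mapsto\alpha_j(H)y_{j,r+s}$. Define derivations $\varphi_l:\mathfrak m\to\h[\zeta]\ltimes\mathfrak m$ by $y_{j,s}\mapsto-\delta_{lj}H_l\zeta^s$. These rules lift $\ad(H\zeta^r)$ and $\ad X_l^t$. So they send each defining relator into $\ker\pi$, and into a weight where $\pi$ is injective. Hence they are well defined.

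The operators $\ad y_{l,0}$, $\ad H_l$ and $\varphi_l$ preserve $\ker\pi$ and define an action of $\mathfrak{sl}_2$ on it. The first is locally nilpotent by the relations, and the last because it lowers weights. So the set of weights of $\ker\pi$ is stable under every simple reflection, and hence under the longest element of the Weyl group. These weights are nonempty sums of simple roots, so there are none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each Gaussian series equals the corresponding entry of $S(u)$ plus products of two or more series $s_{kl}(u)-\delta_{kl}$. The coefficient of $u^{-r-1}$ in such a product has degree less than $r$. So $b_{i,r}$ and, for odd $r$, $h_{i,r}$ have degree at most $r$ in $\Y$, with symbols
\begin{equation}\label{symbols}
(X_i^t-(-1)^rX_i)\zeta^r\qquad\text{and}\qquad-2H_i\zeta^r.
\end{equation}
Choose root vectors $X_\beta$ for the positive roots $\beta$. The degree $r$ part of $\mathfrak L$ has a basis consisting of the $(X_\beta^t-(-1)^rX_\beta)\zeta^r$ and, if $r$ is odd, the $H_i\zeta^r$. Bracketing with the $X_i^t-X_i$, and using induction on the height of $\beta$, we see that the elements \eqref{symbols} generate $\mathfrak L$.

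Filter $\D$ by $\deg b_{i,r}=\deg h_{i,r}=r$. Let $\mathfrak l\subset\gr\D$ be the graded Lie algebra generated by the symbols $\bar b_{i,r}$ and $\bar h_{i,r}$. We have just shown that $\Xi$ is filtered and that $\gr\Xi$ maps $\mathfrak l$ onto $\mathfrak L$.

Let $\mathfrak l_k$ be the span of all $\bar h_{i,r}$ and all brackets of at most $k$ elements $\bar b_{j,s}$. The top degree parts of (D1) and (D2) are
\[
[\bar h_{i,r},\bar h_{j,s}]=0,\qquad[\bar h_{i,r},\bar b_{j,s}]=2c_{ij}\bar b_{j,r+s}.
\]
So the $\mathfrak l_k$ form an exhaustive Lie algebra filtration of $\mathfrak l$. The Lie algebra $\bigoplus_{k\ge1}\mathfrak l_k/\mathfrak l_{k-1}$ is generated by the classes of the $\bar b_{i,r}$. These satisfy the relations of $\mathfrak m$, by (D3), (D4), and $\partial_j^s$ applied to (D5).

By Lemma~\ref{nil}, the degree $r$ part of $\mathfrak l$ therefore has dimension at most $\dim\mathfrak n$ for even $r$, and at most $\dim\mathfrak n+n$ for odd $r$. These are the dimensions for $\mathfrak L$, so $\mathfrak l\to\mathfrak L$ is an isomorphism. Thus the composite $\mathrm U(\mathfrak l)\to\gr\D\to\mathrm U(\mathfrak L)$ is an isomorphism, and its first map is surjective. Hence $\gr\Xi$ is bijective. Both filtrations are exhaustive and bounded below, so $\Xi$ is bijective.
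\end{proof}

\section{The extended twisted Yangian}

The companion presentation \cite[Cor.~5.17]{R1} follows quickly; we state it in polynomial form. Let $\mathcal X$ be the algebra defined by \eqref{RE} alone. By \cite[Thms.~4.2 and~5.3]{GR}, $\mathcal X\cong\Y\otimes\C[\mathsf y_0,\mathsf y_1,\dots]$, with generating matrix $\mathsf y(u)S(u)$, where $\mathsf y(u)=1+\sum_{r\ge0}\mathsf y_ru^{-r-1}$.

\begin{corollary}
The algebra $\mathcal X$ is generated by the coefficients of its series $b_i(u)$, $i\le n$, and $d_k(u)$, $k\le n+1$, with the following defining relations. The coefficients of the $d_k(u)$ commute, the series $h_i(u)$ given by \eqref{Dr} are even, \eqref{conj} holds for $k\le n$, and the relations of Theorem~\ref{main} hold.
\end{corollary}

\begin{proof}
The factor $\mathsf y(u)$ multiplies each $d_k(u)$ and leaves $b_i(u)$ and $h_i(u)$ unchanged. For $k\le n+1$, the series $d_k(u)$ is a product of $d_1(u)$, shifted series $h_i$, and a scalar series. The entry of \eqref{RE} in row and column $(1,1)$ gives $[d_1(u),d_1(v)]=0$. Together with Sections~\ref{sec:poly} and~\ref{sec:gauss}, this shows that all the relations hold in $\mathcal X$.

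The abstractly presented algebra receives a homomorphism from $\Y$ by Theorem~\ref{main}. By \eqref{conj}, it is spanned as a left $\Y$-module by the monomials in the coefficients of $d_1(u)$. In $\mathcal X$, the coefficient of $u^{-r-1}$ in $d_1(u)$ is $\mathsf y_r$ plus a polynomial in $\mathsf y_0,\dots,\mathsf y_{r-1}$ over $\Y$. So these monomials form a basis of $\mathcal X$ over $\Y$, and the corollary follows.
\end{proof}

\begin{thebibliography}{LWZ2}

\bibitem[GTW]{GTW} S.~Gautam, V.~Toledano Laredo and C.~Wendlandt, \emph{The meromorphic $R$-matrix of the Yangian}, arXiv:1907.03525.

\bibitem[GR]{GR} N.~Guay and V.~Regelskis, \emph{Twisted Yangians for symmetric pairs of types B, C, D}, Math. Z. \textbf{284} (2016), 131--166; arXiv:1407.5247.

\bibitem[HL]{HL} B.~Huang and K.~Lu, \emph{Quasi-split iYangians: minimalistic presentations and coideal structures}, arXiv:2609.08269.

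\bibitem[Lev]{Lev} S.~Levendorskii, \emph{On generators and defining relations of Yangians}, J. Geom. Phys. \textbf{12} (1993), 1--11.

\bibitem[Lu1]{Lu1} K.~Lu, \emph{Minimalistic presentation and coideal structure of twisted Yangians}, arXiv:2511.07136.

\bibitem[Lu2]{Lu2} K.~Lu, \emph{Classification of twisted Yangians as coideal subalgebras of Yangians}, arXiv:2610.25003.

\bibitem[LWZ1]{LWZ1} K.~Lu, W.~Wang and W.~Zhang, \emph{A Drinfeld type presentation of twisted Yangians}, arXiv:2308.12254.

\bibitem[LWZ2]{LWZ2} K.~Lu, W.~Wang and W.~Zhang, \emph{Affine $\imath$quantum groups and twisted Yangians in Drinfeld presentations}, arXiv:2406.05067.

\bibitem[NSS]{NSS} A.~Negu\c t, F.~Sala and O.~Schiffmann, \emph{Shuffle algebras for quivers as quantum groups}, arXiv:2111.00249.

\bibitem[R1]{R1} V.~Regelskis, \emph{Twisted Yangians of split types BI, CI, DI and Drinfeld type current relations}, arXiv:2607.14692.

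\bibitem[R2]{R2} V.~Regelskis, \emph{Twisted Yangians of quasi-split type DI and Drinfeld type current relations}, arXiv:2611.08357.

\end{thebibliography}

\end{document}
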